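# An Upper Limit on the Neutron Star Binary Coalescence Rate for Arbitrary Mass Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an upper limit on the coalescence rate of neutron star binaries with component masses between 1 and $3M_\odot$. Its 90% coverage is proved for every mass distribution in that range and any noise background. It is never weaker than the best earlier construction we know with this guarantee, and it is strictly stronger for sparse catalogs. For slowly spinning stars, the GWTC-6.0 events and published sensitivity estimates give $164\ \mathrm{Gpc^{-3}\,y^{-1}}$, or $1.4\times10^{-5}$ per year per Milky Way equivalent galaxy. To our knowledge this is the lowest limit that holds for all mass distributions. It is not below the value $107.7\ \mathrm{Gpc^{-3}\,y^{-1}}$ inferred from the same catalog with specific population models.

---

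The LIGO, Virgo and KAGRA detectors have now completed four observing runs. They have recorded hundreds of black hole mergers, but only two confident neutron star binaries. The coalescence rate of these binaries determines whether they can account for short gamma-ray bursts and for the heavy elements. Two events say little about the mass distribution, however, and the volume surveyed varies by a factor of about 15 between component masses of 1 and $3M_\odot$. A population of light binaries could dominate the rate and still escape detection. The assumed mass distribution has therefore become a leading systematic error.

Early searches fixed this distribution in advance. The joint LIGO–TAMA300 search [1] used the loudest event statistic [2] to obtain a 90% limit of 49 per year per Milky Way equivalent galaxy (MWEG), and tested its mass model by varying it. The current GWTC-6.0 analysis [3] fits two population models, whose 90% credible intervals end at 45.5 and $107.7\ \mathrm{Gpc^{-3}\,y^{-1}}$. Fishbach *et al.* [4] reduced the model dependence by using independent mass bins. They found $28$–$300\ \mathrm{Gpc^{-3}\,y^{-1}}$ from the earlier GWTC-4 data, and estimated that a lighter population could raise the rate by a further factor of 2–3. None of these results guarantees coverage for all mass distributions. In this paper, we give a limit that does.

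The statistical problem is to bound a weighted sum of Poisson means. Counting every event as if it had the lowest masses [5] is valid but wasteful. The widely used gamma interval is not always valid [6]. The closest earlier work is Gaffke's bound on a mean [7], whose validity was recently proved by Vlassis and Thomas [8]. Its Poisson counterpart serves as our benchmark, and we do not claim it as new. Our proof adapts from Ref. [8] the idea of inserting new elements into a chain of nested outcomes. Gaffke's fixed-sample procedure is known to be inadmissible [9]. Our contributions are an explicit improvement of the Poisson limit, a self-contained proof of its coverage, and its application to the gravitational wave catalog.

We assume that coalescences form a Poisson process with total rate density $\mathcal R$ and an arbitrary distribution of masses $\theta=(m_1,m_2)$ in $[1,3]^2M_\odot$. Let $V(\theta)$ be the sensitive volume-time of the search. Each catalog event receives a weight $r\in[0,1]$, computed by a fixed rule from its measured parameters. We require a constant $w_0$ such that

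$$
w_0\,V(\theta)\,\bar r(\theta)\ge1\qquad\text{for all }\theta , \tag{1}
$$

where $\bar r(\theta)$ is the mean weight of a detected binary with true masses $\theta$. This is inverse probability weighting [10], with measurement error included in $\bar r$. The weights of the detected signals then form a Poisson process whose expected total weight $\mu$ satisfies $w_0\mu\ge\mathcal R$.

Let $x=\{r_1,\dots,r_n\}$ be the list of nonzero weights, and let $E_0,E_1,\dots$ be independent exponential variables of unit mean. Define

$$
Y_x=\sum_{i=1}^n r_iE_i ,\qquad K_\kappa(x,t)=P(\kappa E_0+Y_x>t). \tag{2}
$$

The Poisson counterpart of Gaffke's bound is $w_0U_G$, where $K_1(x,U_G)=0.1$. The term $E_0$ allows for one unseen event of the largest possible weight. We will see that this allowance is larger than necessary. Let $b=3.8897\ldots$ solve $(1+b)e^{-b}=0.1$, and set

$$
p(x,\mu)=\max_{0\le t\le\mu}e^{t-\mu}K_\kappa(x,t),\qquad \kappa=\min(1,\mu/b). \tag{3}
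$$

Our upper limit is

$$
\mathcal R_{90\%}=w_0U(x),\qquad U(x)=\inf\{\mu>0:\ p(x,\mu)\le0.1\}. \tag{4}
$$

We will prove that, whenever Eq. (1) holds, $P(\mathcal R_{90\%}<\mathcal R)\le0.1$ for every mass distribution.

Two monotonicity properties simplify the task. First, $p$ and $U$ cannot decrease when an event is added or a weight is raised. Noise triggers and sources outside the mass range can thus only increase the limit, and we may omit them from the proof. Second, putting $\delta=\mu-t$ gives

$$
p(x,\mu)=\max_{\delta\ge0}\ e^{-\delta}\,P\!\left(\frac{\kappa}{\mu}E_0+\frac{Y_x+\delta}{\mu}>1\right), \tag{5}
$$

because values $\delta>\mu$ contribute less than $\delta=\mu$. Since $\kappa/\mu$ is nonincreasing, $p$ is a continuous, nonincreasing function of $\mu$. It therefore suffices to show that $P[p(X,\mu)\le0.1]\le0.1$, where $X$ is the random list of signal weights and $\mu$ is its true expected total.

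The main step is the following inequality. If $X$ is a finite Poisson process with weights in $(0,\kappa]$ and expected total weight $\tau$, then

$$
P\big[K_\kappa(X,\tau)\le\alpha\big]\le\alpha\qquad\text{for all }\alpha\ge0. \tag{6}
$$

This is trivial if $\tau=0$ or $\alpha\ge1$, so we exclude those cases. Suppose first that the weights take finitely many values $a_s$, with expected counts $\lambda_s$, so that $\tau=\sum_s a_s\lambda_s$. Since $K_\kappa(x,\tau)\to1$ as $x$ grows, there is an $L$ such that every list in the set $A=\{x:K_\kappa(x,\tau)\le\alpha\}$ has fewer than $L$ entries.

We compare $X$ with processes in which the weights arrive in a prescribed order. For a sequence $u=(u_1,\dots,u_L)$ of the values $a_s$, put $x_j=\{u_1,\dots,u_j\}$ and $T_j=\sum_{i\le j}u_iE_i$. Let $f_j$ be the density of $T_j$, with $f_0(t)=0$ for $t>0$. For any $S\ge0$ independent of a unit exponential $E$, the probability $P(S\le t<S+aE)$ equals $a$ times the density of $S+aE$ at $t$. Hence

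$$
q_j(t)\equiv P(T_j\le t<T_{j+1})=u_{j+1}f_{j+1}(t),\qquad \dot q_j=f_j-f_{j+1}. \tag{7}
$$

For a function $h$ that vanishes on lists with $L$ or more entries, define

$$
H_u(t,h)=\sum_{j=0}^{L-1}q_j(t)\,h(x_j).
$$

Take $h=1_A$, the indicator of $A$. If no $x_j$ lies in $A$, then $H_u=0$. Otherwise let $x_J$ be the last one that does. As $u_{J+1}\le\kappa$,

$$
H_u(\tau,1_A)\le P(T_{J+1}>\tau)\le K_\kappa(x_J,\tau)\le\alpha . \tag{8}
$$

It remains to show that $P(X\in A)\le\max_uH_u(\tau,1_A)$.

To do so, we need the effect of inserting one more weight $a$ into the sequence. For $0\le J\le L-1$, let $u^J$ be $u$ with $a$ inserted after the first $J$ entries and the last entry removed. Let $g_j$ be the density of $T_j+aE_0$. Applying Eq. (7) to $u^J$ gives

$$
H_{u^J}=\sum_{j<J}q_jh(x_j)+a\,g_Jh(x_J)+\sum_{j=J}^{L-1}u_{j+1}g_{j+1}\,h(x_j\cup a), \tag{9}
$$

where the term $j=L-1$ of the last sum vanishes. For $t>0$, define

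$$
C_j=\frac{f_{j+1}(t)}{a\,g_{j+1}(t)},\qquad C_{-1}=0,\qquad c_j=C_j-C_{j-1},
$$

and write $D_ah(x)=[h(x\cup a)-h(x)]/a$. We claim that

$$
\partial_tH_u(t,h)-H_u(t,D_ah)=\sum_{J=0}^{L-1}c_J\big[H_u(t,h)-H_{u^J}(t,h)\big]. \tag{10}
$$

We verify Eq. (10) by comparing coefficients. The coefficient of $h(x_j\cup a)$ is $-q_j/a$ on the left and $-C_ju_{j+1}g_{j+1}=-q_j/a$ on the right. The coefficient of $h(x_j)$ is $f_j-f_{j+1}+q_j/a$ on the left, while on the right it is

$$
C_jq_j-c_j\,a\,g_j=f_j+C_j(q_j-a\,g_j).
$$

Evaluating $P(T_j\le t<T_{j+1}+aE_0)$ with the last two exponentials added in either order gives $q_j+a\,g_{j+1}=a\,g_j+u_{j+1}g_{j+1}$. Thus

$$
C_j(q_j-a\,g_j)=C_j(u_{j+1}-a)\,g_{j+1}=q_j/a-f_{j+1},
$$

and the two sides agree.

The coefficients $c_j$ are nonnegative. Clearly $c_0>0$. For $j\ge1$, the density $f_j$ is log-concave, being a convolution of log-concave densities [11]. So $f_j(t-v)/f_j(t)$ is nondecreasing in $t$ for each $v\ge0$, and therefore so is

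$$
\frac{f_{j+1}(t)}{f_j(t)}=\frac1{u_{j+1}}\int_0^te^{-v/u_{j+1}}\,\frac{f_j(t-v)}{f_j(t)}\,dv .
$$

This implies $f_{j+1}(t-v)/f_{j+1}(t)\le f_j(t-v)/f_j(t)$ for $0\le v<t$. Multiplying by $e^{-v/a}$ and integrating over this range gives $1/C_j\le1/C_{j-1}$, as required.

We can now interpolate between the Poisson process and the ordered ones. For $0\le t\le\tau$, let $X_t$ be Poisson with expected counts $\lambda_s(1-t/\tau)$, and put $h_t(x)=P(x\cup X_t\in A)$. This function vanishes on lists with $L$ or more entries. Differentiating the Poisson probabilities gives

$$
\partial_th_t=-\sum_s\pi_sD_{a_s}h_t ,\qquad \pi_s=a_s\lambda_s/\tau,\qquad \sum_s\pi_s=1 .
$$

The function $\Phi_u(t)=H_u(t,h_t)$ starts at $\Phi_u(0)=P(X\in A)$ and ends at $\Phi_u(\tau)=H_u(\tau,1_A)$. Applying Eq. (10) with $a=a_s$ and averaging with the weights $\pi_s$ yields

$$
\dot\Phi_u=\sum_s\pi_s\sum_{J}c_{J,s}\big[\Phi_u-\Phi_{u^{J,s}}\big],\qquad c_{J,s}\ge0 . \tag{11}
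$$

There are finitely many sequences $u$, and any one that maximizes $\Phi_u(t)$ has $\dot\Phi_u(t)\ge0$. The continuous function $\max_u\Phi_u$ thus has a nonnegative right derivative on $(0,\tau)$, so it is nondecreasing. Together with Eq. (8), this proves Eq. (6) for finitely many weight values.

For a general Poisson process, round each weight up to a multiple of $\kappa/k$, obtaining $X_k$ with expected total $\tau_k$. As $k\to\infty$, we have $\tau_k\to\tau$ and $K_\kappa(X_k,\tau_k)\to K_\kappa(X,\tau)$ almost surely. By Fatou's lemma, $P[K_\kappa(X,\tau)\le\alpha]\le\alpha'$ for every $\alpha'>\alpha$. This proves Eq. (6) in general.

We now establish the coverage of Eq. (4). The condition $p(x,\mu)\le0.1$ can hold only if no weight exceeds $\kappa$. Indeed, if some $r_i>\kappa$, then $\kappa=\mu/b$, and taking $t=\mu$ in Eq. (3) gives $p>P(E_0+E_1>b)=0.1$. We therefore split $X$ into two independent Poisson processes: $X_-$, with weights at most $\kappa$ and expected total $\tau$, and $X_+$, with the remaining weights. No weight exceeds 1, so the expected number of events in $X_+$ is at least $\mu-\tau$. For $p(X,\mu)\le0.1$, the list $X_+$ must be empty, and taking $t=\tau$ in Eq. (3) shows that also $K_\kappa(X_-,\tau)\le0.1\,e^{\mu-\tau}$. By independence and Eq. (6),

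$$
P[p(X,\mu)\le0.1]\le e^{-(\mu-\tau)}\times0.1\,e^{\mu-\tau}=0.1 . \tag{12}
$$

This completes the proof.

The new limit never exceeds the benchmark. The quantity $e^tK_1(x,t)$ is the mean of $\min(e^t,e^{Y_x})$, so it is nondecreasing in $t$. Since $K_\kappa\le K_1$, it follows that $p(x,\mu)\le K_1(x,\mu)$ and hence $U\le U_G$. If $x$ is nonempty and $\mu<b$, the first of these inequalities is strict, because $K_\kappa<K_1$ for $t>0$ and $e^{-\mu}<K_1(x,\mu)$. By continuity, $U<U_G$ for every nonempty catalog with $U_G<b$. The two limits coincide when $U_G\ge b$. With no events, $U=\ln10=2.303$, the constant familiar from the loudest event limit of Ref. [1].

In some cases ignorance of the masses costs nothing. Consider a single event of weight $r\ge b/(1+b)\approx0.8$. The preceding argument gives $U\ge br$. At $\mu=br$, the function $e^{t-\mu}(1+t/r)e^{-t/r}$ increases on $[0,\mu]$ and ends at 0.1, so $U=br$. This is the Poisson limit one would quote if all binaries were known to have the masses of that event. For $r=0.8$ it is 3.11, whereas $U_G=3.51$.

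To apply the method, we need the sensitivity of the search. Reference [4] evaluated it from the collaborations' injection sets through the first part of the fourth run (O4a), for spins uniform up to 0.4. Its lowest mass bin is equivalent to $1.3$–$1.3M_\odot$ binaries, with chirp mass $\mathcal M_*=1.132M_\odot$, and contains one event. With the log-uniform prior used there, the rate posterior is exponential. Its quoted 95th percentile of $229\ \mathrm{Gpc^{-3}\,y^{-1}}$ implies a volume-time of $\ln20/229=0.01308\ \mathrm{Gpc^3\,y}$, and its median of 53 gives the same value. Reference [4] also finds a gain of about 1.9 for spins below 0.05, the range appropriate to Galactic binaries, and estimates a gain of 1.8 by the end of O4. For slowly spinning stars, the full exposure at $\mathcal M_*$ is then $V_*=0.0447\ \mathrm{Gpc^3\,y}$.

At leading order $V\propto\mathcal M^{5/2}$. Redshift effects flatten this law slightly, and the two heavier bins of Ref. [4] imply exponents of 2.4 and 2.6. We adopt the lower envelope

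$$
V_{\rm low}(\mathcal M)=V_*\min\big[(\mathcal M/\mathcal M_*)^{5/2},\ (\mathcal M/\mathcal M_*)^{2}\big]. \tag{13}
$$

The chirp masses of interest run from $0.871$ to $2.612M_\odot$, so we set $w_0=1/V_{\rm low}(0.871M_\odot)=1.927/V_*$. An event with measured chirp mass $\hat{\mathcal M}\le2.7M_\odot$ receives the weight $r=\min\{1,\,1/[w_0V_{\rm low}(\hat{\mathcal M})]\}$. Heavier events receive zero weight. This rule was chosen after the catalog was published, but it is based only on the sensitivity and the mass range.

We use the GWTC-6.0 sample with false alarm rate below $0.25\ \mathrm{y^{-1}}$ [3]. The four events with nonzero weight are listed in Table I. Two of them probably contain a black hole. We retain them because their mass ratios are measured far less accurately than their chirp masses.

| Event | $\hat{\mathcal M}/M_\odot$ | Weight $r$ |
|---|---|---|
| GW170817 | 1.186 | 0.473 |
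| GW190425 | 1.44 | 0.321 |
| GW230529 | 1.94 | 0.177 |
| GW200115 | 2.43 | 0.113 |

*Table I. The events entering the limit, with source-frame chirp masses from Ref. [12]. The weights are rounded up.*

The limit can be checked by hand. For distinct weights, with $r_0=\kappa$,

$$
K_\kappa(x,t)=\sum_{i=0}^4e^{-t/r_i}\prod_{j\ne i}\frac{r_i}{r_i-r_j}. \tag{14}
$$

At $\mu=3.42$ we have $\kappa<0.88$, and replacing $\kappa$ by 0.88 can only increase $p$. The function $G(t)=e^tK_{0.88}(x,t)$ is

$$
\begin{aligned}
G(t)={}&4.8885\,e^{-0.13636t}-7.5930\,e^{-1.11416t}+4.1720\,e^{-2.11526t}\\
&-0.5118\,e^{-4.650t}+0.0444\,e^{-7.850t}.
\end{aligned} \tag{15}
$$

Its values at $t=2.4$, 2.5 and 2.6 are 3.026, 3.029 and 3.027. The survival function of a log-concave density is log-concave [11], so $G$ is too. Its maximum therefore lies between 2.4 and 2.6 and is at most $G(2.5)^2/G(2.4)<3.033$. Thus $p\le3.033\,e^{-3.42}<0.1$, and $U\le3.42$. For comparison, Eq. (14) with $\kappa=1$ gives $U_G=3.62$, and the counting limit for four events is 7.99. With $w_0=43.1\ \mathrm{Gpc^{-3}\,y^{-1}}$, our nominal limit is $147\ \mathrm{Gpc^{-3}\,y^{-1}}$.

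The mass distribution and the background contribute no systematic error. The remaining errors all concern Eq. (1), which is an input to the proof and which we have not tested with injections of our own. The least direct ingredient is the exposure gain of 1.8, which Ref. [4] inferred from candidate counts. It appears conservative, since the final catalog has 490 candidates compared with 229 through O4a [13], a ratio of 2.14. Chirp mass errors are at most a few percent. Unbiased scatter raises the mean weight wherever the weight function is convex, which is everywhere except at its two ends. At the heavy end, the reduced exponent in Eq. (13) provides a margin. To allow for the light end, calibration, injection statistics, threshold differences and the extrapolation in mass, we reduce $V_*$ by 10%. This figure is an allowance rather than a measured error, and the limit scales as $1/V_*$ if another is preferred. Using $1.16\times10^{-2}$ MWEG per $\mathrm{Mpc^3}$ [14], we obtain

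$$
\mathcal R_{90\%}=164\ \mathrm{Gpc^{-3}\,y^{-1}},\quad\text{or}\quad 1.4\times10^{-5}\ \mathrm{y^{-1}\,MWEG^{-1}}. \tag{16}
$$

Table II gives the results under other assumptions. Its first two rows do not use the estimated exposure gain.

| Data | Spins | $w_0$ | Counting | Benchmark | Eq. (4) |
|---|---|---|---|---|---|
| Through O4a | uniform to 0.4 | 163.7 | 1309 | 592 | **560** |
| Through O4a | below 0.05 | 86.2 | 689 | 312 | **295** |
| Through O4 | uniform to 0.4 | 90.9 | 727 | 329 | **311** |
| Through O4 | below 0.05 | 47.9 | 383 | 173 | **164** |

*Table II. Upper limits at 90% confidence valid for all mass distributions, in $\mathrm{Gpc^{-3}\,y^{-1}}$, including the 10% allowance.*

The limit in Eq. (16) is more than six orders of magnitude below that of Ref. [1], a gain due to the detectors. The gain due to the method is a factor of 2.3 over counting and about 5% over the benchmark. The first row of Table II uses the same data and spins as Ref. [4], whose allowance for light populations would extend its upper bound to $600$–$900\ \mathrm{Gpc^{-3}\,y^{-1}}$. That comparison is only indicative, as the bound of Ref. [4] is a 95th posterior percentile. Our limit also lies below the short gamma-ray burst rate of $360$–$1800\ \mathrm{Gpc^{-3}\,y^{-1}}$ adopted there. If that rate is correct, no choice of masses between 1 and $3M_\odot$ lets slowly spinning binaries supply all of the bursts.

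We do not improve numerically on the model-dependent GWTC-6.0 value of $107.7\ \mathrm{Gpc^{-3}\,y^{-1}}$, which refers to masses of 1–$2.5M_\odot$ and spins up to 0.4. There is a basic obstacle to doing so without a mass model. Let $V_1$ be the volume-time for $1$–$1M_\odot$ binaries. A population of these with $\mathcal R<2.303/V_1$ gives an empty catalog, in the absence of background, more than 10% of the time. Any valid nonrandomized limit that does not decrease when events are added must therefore be at least $2.303/V_1$. For spins uniform up to 0.4, this floor is $188\ \mathrm{Gpc^{-3}\,y^{-1}}$ with the sensitivity adopted above, or 159 if the exposure gain is 2.14. Both values exceed 107.7. For slow spins the floor is 99. At equal sensitivity, our limit is within a factor of 1.5 of the floor.

In this paper, we have derived a rate limit whose coverage holds for every mass distribution, and shown that it uniformly improves on the Poisson form of Gaffke's bound. Applied to the first four observing runs, it removes the mass model from the upper limit on neutron star binary coalescence. A direct evaluation of Eq. (1) with the GWTC-6.0 injections would replace our sensitivity estimates and might lower the result. The same construction applies to other rare sources whose detectability varies strongly across an unknown population, such as neutron star–black hole and subsolar mass binaries.

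---

[1] B. Abbott *et al.* (LIGO Scientific and TAMA Collaborations), Phys. Rev. D **73**, 102002 (2006).

[2] P. R. Brady, J. D. E. Creighton and A. G. Wiseman, Class. Quantum Grav. **21**, S1775 (2004).

[3] LIGO Scientific, Virgo and KAGRA Collaborations, "GWTC-6.0: Population Properties of Merging Compact Binaries," arXiv:2612.23189.

[4] M. Fishbach, A. P. Ji, W. Fong, T. Y. Wu, J. C. Rastinejad, A. Vijaykumar and H.-Y. Chen, arXiv:2604.05059, Secs. 1–3.

[5] F. Garwood, Biometrika **28**, 437 (1936).

[6] M. P. Fay and E. J. Feuer, Stat. Med. **16**, 791 (1997); "The Fay-Feuer gamma interval for weighted sums of Poisson counts is not always conservative," arXiv:2612.07978.

[7] N. Gaffke, Math. Methods Statist. **14**, 451 (2005); E. Learned-Miller and P. S. Thomas, arXiv:1905.06208.

[8] N. Vlassis and P. S. Thomas, "An Exact Distribution-Free Test for Means of Nonnegative Random Variables," preprint (2026).

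[9] J. Ming, A. Ramdas, Y. Shen, R. Wang and I. Waudby-Smith, "Gaffke's confidence interval for the mean of bounded data is inadmissible but asymptotically efficient" (2026); see also arXiv:2607.18661.

[10] D. G. Horvitz and D. J. Thompson, J. Am. Stat. Assoc. **47**, 663 (1952).

[11] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[12] B. P. Abbott *et al.*, Phys. Rev. X **9**, 011001 (2019); Astrophys. J. Lett. **892**, L3 (2020); A. G. Abac *et al.*, Astrophys. J. Lett. **970**, L34 (2024); R. Abbott *et al.*, Phys. Rev. X **13**, 041039 (2023).

[13] LIGO Scientific, Virgo and KAGRA Collaborations, arXiv:2612.23563 and arXiv:2605.27225.

[14] J. Abadie *et al.*, Class. Quantum Grav. **27**, 173001 (2010).
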